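# Random supercells converge to the phase boundary of the site-diluted Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical temperatures of randomly diluted periodic supercells converge to the thermodynamic phase boundary $T_c(p)$ of the site-diluted Ising model on the square lattice. For cells of side $L$, the critical Feynman–Vdovichenko eigenvalue has mean error $O(\log\log L/\log L)$, uniformly from the pure point down to the percolation threshold, and any fixed error has exponentially small probability. The main step is a proof that the quenched transition is sharp at every dilution. We also obtain finite-size tests that enclose $T_c(p)$ in intervals of vanishing width, and show that the slope of the critical eigenvalue stays between two positive constants along the whole boundary.

## Introduction

In the randomly site-diluted Ising model (RSIM), each site of the square lattice is occupied independently with probability $p$, and neighboring occupied sites interact ferromagnetically ($J=k_B=1$). The critical temperature $T_c(p)$, defined by the onset of spontaneous magnetization, falls from Onsager's value at $p=1$ to zero at the site percolation threshold $p_c$. Ben Alì Zinati, Gori and Codello [1] recently computed this curve to as many as seven digits. They dilute an $L\times L$ cell, repeat it periodically, and read the critical temperature from an eigenvalue of the Feynman–Vdovichenko (FV) matrix. For each cell this step is exact [2,3]. Their claim of arbitrary precision rests on a further assertion, which they support numerically: that the result tends to $T_c(p)$ as $L\to\infty$.

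The difficulty is that a random lattice might have a whole interval of temperatures with no magnetization and slowly decaying correlations. Agreement between successive cell sizes would then not identify $T_c(p)$. The proofs that exclude such an interval in the pure model [4–6] use translation invariance of the couplings. Results with disorder include finite-size criteria [7], exponential decay in part of the Griffiths phase [8], and critical behavior at self-dual coupling laws [9]. Very recently the critical point was identified for sufficiently weak two-valued bond disorder [10]. Site dilution is neither self-dual nor a small change of the couplings. Rigorous work on its phase boundary has given bounds and the crossover exponent at $p_c$ [11–13].

In this Letter we prove that the supercell method converges to $T_c(p)$, with an error bound uniform in $p$, by showing that the transition is sharp at every dilution. To our knowledge neither statement was known. The longer proofs are in the End Matter.

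## Convergence of random supercells

Let $\eta_x\in\{0,1\}$ be the occupation variables, and let $\mathbb P$ and $\mathbb E$ refer to the disorder. The bond $xy$ has coupling $K_{xy}=\eta_x\eta_y/T$, so a vacant site carries an uncoupled spin. We measure temperature by either of

$$
s=1-e^{-2/T},\qquad \lambda=\coth(1/T)=\frac2s-1 . \tag{1}
$$

Let $B_R=\{-R,\dots,R\}^2$, and let $\theta_R$ be the disorder average of $\langle\sigma_0\rangle$ with plus spins on $\partial B_R=B_R\setminus B_{R-1}$. The spontaneous magnetization is $M=\lim_R\theta_R$. We set $T_c(p)=\sup\{T:M>0\}$, or $0$ if the set is empty, and write $s_c(p)$ and $\lambda_c(p)$ for the corresponding values of (1). A star denotes the same quantity on the dual lattice, with $\tanh K^*=e^{-2K}$. In particular $K^*=\infty$ across a missing bond.

Let $\mathbb W$ be the zero-momentum FV matrix of the diluted $L\times L$ torus. As in [1], $\lambda_L$ is its real eigenvalue larger than $1$, and $\lambda_L=1$ if there is none. The corresponding temperature is $T_L$.

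**Theorem 1.** *There is an absolute constant $C$ such that, with $\xi(t)=t^{-C/t}$,*

$$
\mathbb P\big(|\lambda_L-\lambda_c(p)|>t\big)\le 14L^2e^{-L/\xi(t)} \tag{2}
$$

*for all $p\in[0,1]$, $L\ge12$ and $0<t\le\frac12$. Consequently*

$$
\sup_p\,\mathbb E|\lambda_L-\lambda_c(p)|=O\!\left(\frac{\log\log L}{\log L}\right), \tag{3}
$$

*and $\mathbb E|T_L-T_c(p)|\to0$ uniformly in $p$.*

By Borel–Cantelli, one sample per size already converges almost surely. For $p_c<p<1$ and small fixed $t$, the exponential order in (2) is optimal: a vacant row has probability $(1-p)^L$ and forces $\lambda_L=1$.

## The eigenvalue as a winding condition

The Fortuin–Kasteleyn (FK) measure $\mu$ of a finite graph gives a bond configuration $\omega$ with $k(\omega)$ clusters a weight proportional to

$$
2^{k(\omega)}\prod_e s_e^{\omega_e}(1-s_e)^{1-\omega_e},\qquad s_e=1-e^{-2K_e}.
$$

On the torus, let $d(\omega)\in\{0,1,2\}$ be the dimension of the space of winding numbers mod 2 of the open cycles.

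Let $Z_{ab}$ be the sum of $\lambda^{-|\gamma|}$ over the even subgraphs $\gamma$ of the diluted torus with winding numbers $(a,b)$ mod 2. The Kac–Ward formula [3] reads

$$
\det(\mathbb I-\mathbb W/\lambda)=(Z_{00}-Z_{10}-Z_{01}-Z_{11})^2 . \tag{4}
$$

A uniformly chosen even subgraph of $\omega\sim\mu$ has law proportional to $\lambda^{-|\gamma|}$ [14]. Given $\omega$, it has trivial winding with probability $2^{-d(\omega)}$. Hence $\lambda>1$ is an eigenvalue exactly when

$$
\Psi(\lambda):=\mu\big[2^{-d}\big]=\frac{Z_{00}}{\sum_{a,b}Z_{ab}}=\frac12 . \tag{5}
$$

This is the critical-polynomial condition $\mu(d=2)=2\mu(d=0)$ of Jacobsen and Scullard [15].

The function $\Psi$ is analytic, is nondecreasing in $\lambda$, and tends to $1$ as $\lambda\to\infty$. If the occupied graph has $d=2$, then $\Psi(1)=\frac14$ and (5) has exactly one root. Otherwise $\Psi>\frac12$ for all $\lambda>1$. Since $\Psi$ decreases when sites are added, $\lambda_L\le1+\sqrt2$.

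If $\lambda_L>\lambda$, then $\Psi(\lambda)\le\frac12$, which forces $\mu(d\ge1)\ge\frac23$. If $\lambda_L<\lambda$, then $\Psi(\lambda)\ge\frac12$, which forces $\mu(d\le1)\ge\frac13$.

When $d\ge1$, an open cycle winds around the torus. When $d\le1$, a dual cycle does. In either case some vertex is connected to distance $R=\lfloor L/3\rfloor$, and comparison with a wired box gives

$$
\mathbb E\mu(d\ge1)\le L^2\theta_R,\qquad \mathbb E\mu(d\le1)\le L^2\theta_R^* . \tag{6}
$$

Markov's inequality now yields

$$
\mathbb P(\lambda_L>\lambda)\le\tfrac32L^2\theta_R,\qquad \mathbb P(\lambda_L<\lambda)\le3L^2\theta_R^* . \tag{7}
$$

It remains to show that $\theta_R$ decays at every temperature above $T_c$, and $\theta_R^*$ at every temperature below it.

## Above and below the transition

In the box $B_{2n}$, merge all of $B_n$ into one spin and all of $\partial B_{2n}$ into another. Let $m_n$ be the correlation between these two spins, and put $a_n=\mathbb E\,m_n$. The following test is a block criterion in the spirit of [7].

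**Lemma 1.** *If $a_n<\frac1{24}$, then $\theta_R\le(24a_n)^{\lfloor R/6n\rfloor}$ and $M=0$. If $a_n^*<\frac1{24}$, then $\theta_R^*\le(24a_n^*)^{\lfloor R/6n\rfloor}$ and $M>0$.*

Our main step is that one of the two tests succeeds at every noncritical temperature.

**Theorem 2.** *Let $p\in[0,1]$ and $0<t\le\frac12$. If $\lambda\ge\lambda_c(p)+t$, then*

$$
\theta_R\le3e^{-R/\xi(t)}\quad\text{for all }R\ge1,
$$

*and $a_n\le\frac1{72}$ for every multiple $n$ of $4$ with $n\ge\xi(t)$. If $1\le\lambda\le\lambda_c(p)-t$, the same bounds hold for $\theta_R^*$ and $a_n^*$.*

Averaged spin correlations at distance $R$ are at most $\theta_R$. They therefore decay exponentially, and the averaged susceptibility is finite, throughout the Griffiths phase above $T_c(p)$.

*Proof of Theorem 1.* Insert Theorem 2 into (7) at $\lambda=\lambda_c\pm t$, use $R\ge L/4$, and enlarge $C$. This gives (2). For large $L$, the choice $t=2C\log\log L/\log L$ makes $\xi(t)\le\sqrt L$, which gives (3). Finally, $T$ is a uniformly continuous function of $\lambda\in[1,1+\sqrt2]$. ∎

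The tests also give two-sided bounds with no unknown constants. For every $n$,

$$
\sup\{T:a_n^*<\tfrac1{24}\}\ \le\ T_c(p)\ \le\ \inf\{T:a_n<\tfrac1{24}\}, \tag{8}
$$

where an empty supremum is $0$. By Theorem 2, along multiples of $4$ this interval has width $O(\log\log n/\log n)$ in the variable $\lambda$. Both $a_n$ and $a_n^*$ are finite sums of rational functions of $p$ and $s$. For rational $p$, a terminating computation therefore determines $T_c(p)$ to any prescribed accuracy.

## Down to the percolation threshold

Ref. [1] observed that $\lambda_c(p)$ is close to a straight line. We prove that it has no jumps, no flat pieces and no infinite slopes between $p_c$ and $1$.

**Theorem 3.** *We have $\lambda_c(p)=1$ for $p\le p_c$. There is a constant $C'$ such that, for $p_c\le p<p'\le1$,*

$$
\tfrac12(p'-p)\le\lambda_c(p')-\lambda_c(p)\le C'(p'-p). \tag{9}
$$

The case $p=p_c$ gives $2/T_c(p')=-\log(p'-p_c)+O(1)$, recovering the known crossover exponent $1$ [12,13]. The upper bound along the whole curve is what makes Theorems 1 and 2 uniform in $p$.

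Theorem 3 also extends (3) to cells with exactly $\lfloor pL^2\rfloor$ occupied sites. That ensemble is independent dilution at density $\lfloor pL^2\rfloor/L^2$, conditioned on an event of probability at least $1/(L^2+1)$. The conditioning multiplies (2) by at most $L^2+1$, and the change of density moves $\lambda_c$ by at most $C'/L^2$.

## Outlook

The rate (3) is probably far from optimal, since the sample widths tabulated in [1] shrink roughly as $1/L$. A power-law bound on the correlation length in Theorem 2 would give a power-law rate through (7). We have not evaluated the tests (8), so our results justify the method of [1] without certifying its individual digits. We also leave open the existence of the amplitude $\lim_{p\downarrow p_c} e^{-2/T_c}/(p-p_c)$, estimated there as $1.616$.

## End Matter

We combine crossing estimates with an influence inequality on the torus, a strategy developed in [16–18]. Disorder requires three further steps:

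- a comparison of boundary conditions that holds in each sample;
- an influence bound that includes the occupation variables;
- a comparison of the $p$ and $s$ derivatives that survives at $T=0$.

### Conventions and standard facts

We use the following properties of FK measures [19].

- Increasing functions are positively correlated (FKG). Increasing events become more likely when couplings are raised or vertices are merged.
- Conditioning an edge to be closed or open amounts to deleting or contracting it. Given the other edges, $e$ is open with probability between $s_e/(2-s_e)$ and $s_e$.
- $\langle\sigma_x\sigma_y\rangle=\mu(x\leftrightarrow y)$.
- On a planar graph, the duals of the closed edges follow the FK measure with couplings $K^*$.
- On a box embedded in the torus, the law of $\omega$ lies between the free and wired measures of the box. By duality the same holds for $\omega^*$ on a dual box.

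For an event $A$ put $F=\mu(A)$, a function of $\eta$, and $P_{p,s}(A)=\mathbb EF$. Write $\partial_eF=\partial F/\partial s_e$ for a present edge and $\partial_eF=0$ for a missing one. For a present edge,

$$
s_e(1-s_e)\,\partial_eF=\operatorname{Cov}(1_A,\omega_e). \tag{10}
$$

With $I_x=\mathbb E[F|_{\eta_x=1}-F|_{\eta_x=0}]$ and $D_e=\mathbb E\,\partial_eF$, we have

$$
\partial_pP(A)=\sum_xI_x,\qquad \partial_sP(A)=\sum_eD_e .
$$

The quantities $a_n$, $\theta_R$ and $M$ are nondecreasing in $p$ and $s$, while $a_n^*$ and $\theta_R^*$ are nonincreasing. **Values of $p$ or $s$ above $1$ are read as $1$.** Distances are in the sup norm.

### Proof of Lemma 1

Assign each vertex to the point $z\in2n\mathbb Z^2$ for which it lies in $z+(-n,n]^2$. An open path from $0$ to $\partial B_R$ then gives a sequence of such points, with steps of length at most $2n$. Put $z_0=0$, and let $z_{j+1}$ be the term that follows the last term within distance $4n$ of $z_j$.

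With $k=\lfloor R/6n\rfloor\ge1$, this defines $z_0,\dots,z_{k-1}$. They are at mutual distance at least $6n$, and consecutive ones are at distance exactly $6n$. There are at most $24^{k-1}$ such sequences. The boxes $z_j+B_{2n}$ are disjoint and lie inside $B_R$, and in each the path joins $z_j+B_n$ to the boundary.

Given all edges outside one of these annuli, its crossing probability is at most the corresponding translate of $m_n$. The probability of all $k$ crossings is thus at most a product of $k$ translates of $m_n$. These depend on disjoint sets of sites, so $\theta_R\le(24a_n)^k$. The dual proof is identical, because a dual coupling depends only on the two sites that it separates.

Suppose now that $a_n^*<\frac1{24}$, and choose $r$ with $\sum_{j\ge r}\theta_j^*\le\frac12$. Work on a torus much larger than $B_R$. If $B_r$ is not connected to $\partial B_R$, a dual circuit surrounds $B_r$. It passes through $(j+\frac12,\frac12)$ for some $r\le j<R$ and reaches distance $j$ from that point. Hence

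$$
\tfrac12\le P(B_r\leftrightarrow\partial B_R)\le|B_r|\,\theta_{R-r}.
$$

Letting $R\to\infty$ gives $M>0$. ∎

### Removing the boundary wiring

For disjoint vertex sets $X,Y$ of a finite graph, let $m_u(X,Y)$ be the correlation between the two spins obtained by merging $X$ and merging $Y$, at couplings $uK_e$. Let $\mu_u$ be the FK measure at those couplings, with nothing merged.

**Lemma 2.** *For every finite graph, all couplings $K_e\in[0,\infty]$ and $0<\delta<1$,*

$$
m_{1-\delta}(X,Y)\le16\,\delta^{-2}\mu_1(X\leftrightarrow Y).
$$

*Proof.* By continuity we may assume $0<K_e<\infty$. We begin with the pivotal-edge argument of [5,6].

Let $A=\{X\leftrightarrow Y\}$, and let $\mathrm{Piv}_e$ be the event that $e$ is closed and pivotal for $A$. Monotonicity gives

$$
\mu_u(A\mid\omega_e=1)-\mu_u(A\mid\omega_e=0)\ge\mu_u(\mathrm{Piv}_e\mid\omega_e=0).
$$

Since $\mu_u(\omega_e=1)\ge s_e/2$, it follows that $\operatorname{Cov}(1_A,\omega_e)\ge\frac{s_e}2\mu_u(\mathrm{Piv}_e)$. Using (10) and $ds_e/du=2K_e(1-s_e)$, we get

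$$
\frac{d}{du}\mu_u(A)\ge\sum_eK_e\,\mu_u(\mathrm{Piv}_e).
$$

Condition on the set $S$ of vertices not connected to $Y$. On $A^c$ it contains $X$. Its boundary edges are closed, and inside it the law is the free measure $\mu_{S,u}$ of the induced subgraph. A boundary edge $zy$ with $z\in S$ is pivotal when $z\leftrightarrow X$ in $S$. Therefore

$$
\frac{d}{du}\mu_u(A)\ge\big(1-\mu_u(A)\big)\min_S\varphi_u(S),\qquad
\varphi_u(S)=\sum_{z\in S,\,y\notin S}K_{zy}\,\mu_{S,u}(z\leftrightarrow X),
$$

where $S$ ranges over the sets containing $X$ and disjoint from $Y$. Put $\tau=\delta/2$. Since $\varphi_u$ is nondecreasing in $u$, integration gives, for $\tau<u\le1$,

$$
\mu_u(X\leftrightarrow Y)\ge1-\exp\big[-\tau\min_S\varphi_{u-\tau}(S)\big]. \tag{11}
$$

We also need a Simon–Lieb bound [20]. For each such $S$ and $u\le1$,

$$
m_u(X,Y)\le\sum_{z\in S,\,y\notin S}K_{zy}\,m_{S,u}(z,X), \tag{12}
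$$

where $m_{S,u}$ is computed in the induced subgraph and equals $1$ for $z\in X$. To see this, freeze all spins outside $S$ to plus. This raises the correlation and produces fields $u\sum_{y\notin S}K_{zy}$ on $S$. By the GHS inequality [21], the magnetization of the merged spin $X$ is concave in the overall strength of these fields. It is therefore at most its linear response, which gives (12).

If $X$ is a single vertex $z$, the right side of (12) is $\varphi_u(S)$. Combining (11), (12) and $1-e^{-v}\ge v/2$ for $v\in[0,1]$, we obtain on every finite graph

$$
\mu_u(z\leftrightarrow Y)\ge\tfrac\tau2\,m_{u-\tau}(z,Y).
$$

Now return to general $X$. Apply this last inequality inside $S$, with target set $X$ and $u=1-\tau$, and then use (12) again:

$$
\varphi_{1-\tau}(S)\ge\tfrac\tau2\sum_{z\in S,\,y\notin S}K_{zy}\,m_{S,1-2\tau}(z,X)\ge\tfrac\tau2\,m_{1-2\tau}(X,Y).
$$

Finally, (11) at $u=1$ gives $\mu_1(X\leftrightarrow Y)\ge\frac{\tau^2}4m_{1-2\tau}(X,Y)$. ∎

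By concavity of $1-e^{-2K}$, multiplying the couplings $K$ by $1-\delta$ lowers $s$ by at most $\delta$. By concavity of $\tanh K^*=1-s$, multiplying the couplings $K^*$ by $1-\delta$ raises $s$ by at most $\delta$. Zero and infinite couplings are unchanged.

Let $\mathcal A_n=\{B_n\leftrightarrow\partial B_{2n}\}$, and let $\mathcal A_n^*$ be its dual analogue. Lemma 2 and comparison with the free box give, on a torus of side at least $4n+4$,

$$
a_n(p,s-\delta)\le16\delta^{-2}P_{p,s}(\mathcal A_n),\qquad
a_n^*(p,s+\delta)\le16\delta^{-2}P_{p,s}(\mathcal A_n^*). \tag{13}
$$

### A sharp threshold for the averaged measure

We use the following influence theorem [22]. Let $A\subset[0,1]^N$ be increasing, with Lebesgue measure $g\in(0,1)$. Let $J_i$ be the probability, over the other coordinates, that $1_A$ is not constant in coordinate $i$. Then, for an absolute $c_0>0$,

$$
\sum_iJ_i\ge c_0\,g(1-g)\log\frac1{2\max_iJ_i}. \tag{14}
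$$

**Lemma 3.** *On the torus, $P_{p,s}$ is positively associated. There is an absolute $c_1>0$ such that, for $p,s>0$ and every increasing translation-invariant event $A$, the function $g(t)=P_{p+t,s+t}(A)$ satisfies*

$$
g'\ge c_1\,g(1-g)\log L
$$

*for $t>0$, except possibly where a parameter reaches $1$.*

*Proof.* We add the disorder to the sequential construction of [23]. Take independent uniform variables $V_x$ and $U_e$, and put $\eta_x=1\{V_x>1-p\}$. Order the edges and put $\omega_e=1\{U_e>1-\pi_e\}$, where $\pi_e$ is the FK probability that $e$ is open, given $\eta$ and the earlier edges. Since $\pi_e$ increases with both, $\omega$ is an increasing function of $(V,U)$. Positive association follows from Harris' inequality.

Suppose first that both current parameters, which we call $p$ and $s$, are below $1$. The influence of $V_x$ is $I_x$. For a present edge, let $\Delta_e$ be the change in the conditional probability of $A$, given the earlier edges, when $\omega_e$ goes from $0$ to $1$. For a missing edge put $\Delta_e=0$. The influence of $U_e$ is then $\mathbb E\mu[\Delta_e]$.

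For a present edge, conditioning on the earlier edges gives

$$
\operatorname{Cov}(1_A,\omega_e)=\mu[\pi_e(1-\pi_e)\Delta_e]+\operatorname{Cov}\big(\mu(A\mid\text{earlier edges}),\pi_e\big).
$$

The last term is nonnegative by FKG, and $\pi_e(1-\pi_e)\ge s(1-s)/2$. By (10), the influence of $U_e$ is at most $2D_e$.

The influences thus sum to at most $2g'$. By translation invariance of $I_x$ and $D_e$, each is at most $2g'/L^2$. If $g'\le L/4$, then (14) gives $2g'\ge c_0g(1-g)\log L$. If $g'>L/4$, the claim is immediate.

When $p$ has reached $1$, omit the variables $V_x$ and repeat the argument. When $s$ has reached $1$, omit the variables $U_e$. When both have, $g(1-g)=0$. ∎

### One of the two tests succeeds

Köhler-Schindler and Tassion [24, Theorem 1] proved the following. There is a homeomorphism $\psi$ of $[0,1]$ such that every positively associated bond measure invariant under the symmetries of $\mathbb Z^2$ satisfies, for all $k\ge1$,

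$$
P\big(\mathcal C(9k,k)\big)\ge\psi\big(P(\mathcal C(k,9k))\big).
$$

Here $\mathcal C(a,b)$ is a left–right crossing of $[-a,a]\times[-b,b]$. By Lemma 3, this applies to the periodic lift of $P_{p,s}$ to the plane.

**Lemma 4.** *There is an absolute $C_0$ such that, for $p,s>0$, $0<t\le\frac12$ and every multiple $n$ of $4$ with $n\ge t^{-C_0/t}$,*

$$
a_n(p,s)\le\tfrac1{72}\qquad\text{or}\qquad a_n^*(p+t,s+t)\le\tfrac1{72}.
$$

*Proof.* Put $n=4k$, $L=20k$, $\tau=t/4$ and $c_2=\min\{\frac12,\psi(\frac12)\}$. Consider the parameters $(p+2\tau,s+2\tau)$. If $P(\mathcal C(k,9k))\ge\frac12$, then $P(\mathcal C(9k,k))\ge c_2$. Otherwise, by duality and rotation, a horizontal $18k\times2k$ rectangle is crossed lengthwise by $\omega^*$ with probability at least $\frac12$.

In the first case, let $A$ be the event that some horizontal $18k\times2k$ rectangle is crossed lengthwise by $\omega$. It is increasing and translation invariant. Integrating Lemma 3 gives

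$$
P_{p+3\tau,\,s+3\tau}(A^c)\le\varepsilon:=c_2^{-1}L^{-c_1\tau}.
$$

Let $\mathcal R$ be the rectangle $[-2n,2n]\times[n,2n]$, with the origin placed at the center of the dual annulus. Its size is $16k\times4k$. On $A$, some translate of $\mathcal R$ by $k\mathbb Z^2$ is crossed lengthwise. Modulo the period there are $400$ such translates. By positive association, $\mathcal R$ fails to be crossed with probability at most $\varepsilon^{1/400}$.

A dual crossing of the annulus crosses one of the four rotations of $\mathcal R$ in the short direction, which excludes a lengthwise primal crossing of that rectangle. Hence $P_{p+3\tau,s+3\tau}(\mathcal A_n^*)\le4\varepsilon^{1/400}$. By (13) and monotonicity,

$$
a_n^*(p+t,s+t)\le64\,\tau^{-2}\varepsilon^{1/400}.
$$

In the second case, exchange $\omega$ and $\omega^*$, apply Lemma 3 to the complement of the resulting decreasing event, and move down to $(p+\tau,s+\tau)$. This gives the same bound on $a_n(p,s)$.

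The bound is at most $\frac1{72}$ once $\log n\ge C_0t^{-1}\log(1/t)$, for $C_0$ large enough. ∎

Lemmas 1 and 4 give two implications, for every $n$ allowed in Lemma 4:

$$
\begin{aligned}
M(p+t,s+t)=0\ &\Longrightarrow\ a_n(p,s)\le\tfrac1{72},\quad \theta_R(p,s)\le3e^{-R/6n},\\
M(p,s)>0\ &\Longrightarrow\ a_n^*(p+t,s+t)\le\tfrac1{72},\quad \theta_R^*(p+t,s+t)\le3e^{-R/6n}.
\end{aligned} \tag{15}
$$

### Comparing dilution with temperature

Let $A$ be increasing, and let $F_{\setminus e}$ be its probability after deleting a present edge $e$. Then $F-F_{\setminus e}=\operatorname{Cov}(1_A,\omega_e)/\mu(\omega_e=0)$. Since $1-s\le\mu(\omega_e=0)\le2(1-s)/(2-s)$, Eq. (10) gives

$$
\tfrac12s(2-s)\,\partial_eF\le F-F_{\setminus e}\le\partial_eF. \tag{16}
$$

The first inequality will give the lower bound in Theorem 3. For the upper bound we use local modifications in the manner of [13,25].

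**Lemma 5.** *Let $w_L=P_{p,s}(d\ge1)$ with $L\ge12$. For an absolute $C_1$ and all $p,s\in[\frac14,1)$,*

$$
\partial_pw_L\le C_1\min\{(1-s)^{-3},(1-p)^{-9}\}\,\partial_sw_L .
$$

*Proof.* Take $A=\{d\ge1\}$. For the first bound, let $x$ be occupied and put $N=\sum_{e\ni x}\omega_e$. The function $N-1_{N\ge1}$ is increasing, so FKG and (10) give

$$
F-F|_{\eta_x=0}=\frac{\operatorname{Cov}(1_A,1_{N\ge1})}{\mu(N=0)}
\le\frac{\operatorname{Cov}(1_A,N)}{(1-s)^4}\le(1-s)^{-3}\sum_{e\ni x}\partial_eF .
$$

Averaging and summing over $x$ yields $p\,\partial_pw_L\le2(1-s)^{-3}\partial_sw_L$.

For the second bound, let $Q$ be the $3\times3$ block centered at $x$, and fix $\eta$ outside $Q$. Let $H$ be the graph with $Q$ vacant and $\mu$ its FK measure. Let $\Gamma$ be the set of occupied outside neighbors of $Q$, so $|\Gamma|\le12$. We may assume $|\Gamma|\ge2$, since otherwise $F$ does not depend on $\eta_x$.

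For $U\subset\Gamma$, join the vertices of $U$ to the center of $Q$ by permanently open wires. Let $A^U$ be the event that $d\ge1$ with these wires, and let $\Delta(U)\ge0$ be the resulting increase of $F$. Conditioning on the edges that meet $Q$ shows that every filling of $Q$ gives a value of $F$ between $F(H)$ and $F(H)+\Delta(\Gamma)$. In particular $F|_{\eta_x=1}-F|_{\eta_x=0}\le\Delta(\Gamma)$.

*Reduction to pairs.* The wires multiply the weight of $\omega$ by $h_U=2^{1-b_U}$, where $b_U$ counts the clusters meeting $U$. Hence

$$
\Delta(U)=\frac{\mu\big[h_U1_{A^U\setminus A}\big]+\operatorname{Cov}(h_U,1_A)}{\mu[h_U]} .
$$

For a pair, $h_{uv}=\frac12(1+1_{u\leftrightarrow v})$, so

$$
2\Delta(u,v)\ge\mu(A^{uv}\setminus A)+\operatorname{Cov}(1_{u\leftrightarrow v},1_A).
$$

A simple winding cycle uses at most two wires, so $A^\Gamma\subset\bigcup_{\{u,v\}}A^{uv}$. The function $\sum_{\{u,v\}}1_{u\leftrightarrow v}-h_\Gamma$ is increasing, because merging two clusters that meet $\Gamma$ raises the sum by at least $1$ and $h_\Gamma$ by at most $\frac12$. Using FKG and $2^{-11}\le h_\Gamma\le1$, we obtain

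$$
\Delta(\Gamma)\le2^{12}\sum_{\{u,v\}\subset\Gamma}\Delta(u,v). \tag{17}
$$

*Joining a pair.* Let $a$ and $b$ be the neighbors of $u$ and $v$ in $Q$. Starting from $H$, occupy sites one at a time in this order:

1. those of $a,b$ that are corners of $Q$;
2. for each of $a,b$, a side midpoint equal or adjacent to it, avoiding any midpoint between two occupied corners;
3. the center.

Each site has at most two occupied neighbors at the moment it is added. The final graph $H'$ has at most ten new edges, and these join $u$ to $v$. Each is open with conditional probability at least $\frac17$. Conditioning on them gives

$$
F(H')-F(H)\ge7^{-10}\Delta(u,v).
$$

Adding a site with at most one occupied neighbor does not change $F$. If a site with two is added, deleting one of its edges $e$ undoes the change. By (16), the change is then at most $\partial_eF$, evaluated just after the addition.

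Summing these increments and using (17), we find that $\Delta(\Gamma)$ is at most an absolute constant times

$$
\sum_{\text{fillings of }Q}\ \sum_{e\text{ meeting }Q}\partial_eF .
$$

Every filling has probability at least $4^{-9}(1-p)^9$. Thus $I_x$ is at most an absolute constant times $(1-p)^{-9}\sum_{e\text{ meeting }Q}D_e$. Summing over $x$ completes the proof. ∎

### Proof of Theorem 3

*Lower bound.* Apply (16) to the event $\{0\leftrightarrow\partial B_R\}$ in the wired box. Removing a site has at least the effect of removing any one of its edges. Averaging over its four edges and summing over sites gives

$$
p\,\partial_p\theta_R\ge\tfrac14s(2-s)\,\partial_s\theta_R=-\tfrac12\lambda\,\partial_\lambda\theta_R .
$$

Hence $M$ is nondecreasing in $p$ along the curves $\lambda\propto\sqrt p$. At $\lambda=1$, $M$ is the site percolation probability. It follows that $\lambda_c=1$ for $p<p_c$, and that

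$$
\lambda_c(p')\ge\lambda_c(p)\sqrt{p'/p}\ge\lambda_c(p)+\tfrac12(p'-p)\qquad(p_c<p<p'\le1).
$$

Since $p_c<1$, we can also fix $\epsilon>0$ with $M(1-2\epsilon,1-2\epsilon)>0$.

*Upper bound.* By Lemma 5 there is a constant $\Lambda\ge1$ such that $\partial_pw_L\le\Lambda\,\partial_sw_L$ in the region

$$
p\ge\tfrac14,\qquad \tfrac14\le s<1,\qquad \min(p,s)\le1-\epsilon .
$$

For $p>1$ the left side vanishes.

Take $p\in[\frac13,1]$ and $\frac12<s<s_c(p)$, which is possible because $s_c\ge2-\sqrt2$. Then $M(p,s)=0$, so $\min(p,s)<1-2\epsilon$. Let $h,t>0$ satisfy $h+2t\le\min\{\epsilon,1/(8\Lambda)\}$.

By (15) and (6), $w_L(p-t,s-t)\to0$ as $L\to\infty$. The segment from this point to

$$
\big(p+h+t,\ s-t-\Lambda(h+2t)\big)
$$

stays in the region above, and $w_L$ is nonincreasing along it. So $w_L\to0$ at the endpoint too. By the second inequality in (6), $\theta_R^*$ cannot decay exponentially there. The second implication in (15) then forces

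$$
M\big(p+h,\ s-2t-\Lambda(h+2t)\big)=0 .
$$

Letting $t\to0$ and $s\uparrow s_c(p)$ gives $s_c(p+h)\ge s_c(p)-\Lambda h$ for all small $h$.

The function $s_c$ is nonincreasing and equals $1$ below $p_c\ge\frac12$. It is therefore $\Lambda$-Lipschitz on $[0,1]$. In particular $\lambda_c(p_c)=1$, and the lower bound extends to $p=p_c$. Since $|d\lambda/ds|<6$ on $[2-\sqrt2,1]$, Eq. (9) holds with $C'=6\Lambda$. ∎

### Proof of Theorem 2

The case $p=0$ is trivial. The hypothesis $|\lambda-\lambda_c(p)|\ge t$ implies $|s-s_c(p)|\ge t/7$. Put $t'=t/(14\Lambda+14)$.

If $s<s_c(p)$, the Lipschitz bound gives

$$
s+t'<s_c(p)-\Lambda t'\le s_c(p+t').
$$

Thus $M(p+t',s+t')=0$, and the first implication in (15) applies at $(p,s)$.

If $s_c(p)<s\le1$, then $p>p_c$ and

$$
s-t'>s_c(p)+\Lambda t'\ge s_c(p-t').
$$

Thus $M(p-t',s-t')>0$, and the second implication in (15) gives the dual bounds at $(p,s)$.

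In both cases the test holds for every multiple $n$ of $4$ with $n\ge(t')^{-C_0/t'}$. The smallest such $n$ satisfies $6n\le t^{-C/t}$ for a suitable absolute constant $C$, which gives the stated decay. ∎
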